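\documentclass[12pt,a4paper,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[4]

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Dsl}{{\ooalign{\(D\)\cr\hidewidth\(/\)\hidewidth\cr}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\sz}{\mathsf{z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Large mass limits and sharp boundary regularity]{Large mass limits of Dirac operators:\\ arbitrary mass ratios and sharp boundary regularity}
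\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Dirac operator in $\RR^n$ with a negative mass $m$ in a bounded domain and a positive mass $M$ outside, the value $M=+\infty$ being the MIT bag model. If the boundary is of class $C^{1,\gamma}$ with $\gamma>\frac14$, we prove norm resolvent convergence to the Dirac operator of the boundary as $\min\{|m|,M\}\to\infty$, with no relation between the masses. The exponent $\frac14$ is sharp for every $n\ge4$: there is a $C^{1,1/4}$ domain for which the eigenvalues have no limit. For smooth boundaries our convergence rate is optimal, and we compute the first correction to the eigenvalues.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

\subsection{Problem setting and main results}

This paper asks for which masses, and for which hypersurfaces, the Dirac operator of a hypersurface is a large mass limit of Euclidean Dirac operators.

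Let $n\ge2$ and $N:=2^{[\frac{n+1}{2}]}$. Fix anticommuting Hermitian $N\times N$ matrices $\alpha_1,\dots,\alpha_n,\beta$ whose squares are the identity, and put
\[
D_0:=-\rmi\sum_{j=1}^n\alpha_j\partial_j,\qquad \cB(x):=-\rmi\beta\sum_{j=1}^n x_j\alpha_j,\quad x\in\RR^n.
\]
Let $\Omega\subset\RR^n$ be a bounded domain with $C^1$ boundary $\Sigma$ and outer unit normal $\nu$. For $m<0<M$ let $\fm$ be the function equal to $m$ in $\Omega$ and to $M$ outside, and consider
\[
B_{m,M}:=D_0+\fm\beta\quad\text{with domain }H^1(\RR^n,\CC^N).
\]
The MIT bag operator $A_m$ acts as $D_0+m\beta$ on the functions $u\in H^{1/2}(\Omega,\CC^N)$ with $D_0u\in L^2$ and $u=\cB(\nu)u$ on $\Sigma$. Benhellal, K\"orner, Machado and Pankrashkin \cite{BKMP} proved that, for $C^1$ domains in any dimension, $A_m$ is self-adjoint and
\begin{equation}\label{bkmp}
\lim_{M\to+\infty}\big\|(B_{m,M}-\rmi)^{-1}-(A_m-\rmi)^{-1}\oplus0\big\|=0\quad\text{for each fixed }m.
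\end{equation}
We therefore write $B_{m,\infty}:=A_m$ and extend its resolvent by zero. Denote
\[
\mu:=\min\{|m|,M\},\qquad \sz:=\frac1{2M}+\frac1{2|m|},\qquad \tau:=\frac1{2M}-\frac1{2|m|}.
\]

The limit operator $\Dsl_\Sigma$ acts in $\cH_\Sigma:=\{\psi\in L^2(\Sigma,\CC^N):\cB(\nu)\psi=\psi\}$. If $\Sigma$ is of class $C^{1,1}$, it is the usual intrinsic Dirac operator. If $\Sigma$ is only $C^{1,\gamma}$ with $\gamma>\frac14$, we construct it in Lemma~\ref{lem-limit} as the limit of the Dirac operators of the mollified hypersurfaces; it is self-adjoint with compact resolvent. Fix a smooth vector field transversal to $\Sigma$, and let $\pi$ be the projection of a small neighborhood of $\Sigma$ onto $\Sigma$ along its integral curves. With $d:=\dist(\cdot,\Sigma)$, define $J:\cH_\Sigma\to L^2(\RR^n,\CC^N)$ by
\[
(J\psi)(x):=\sz^{-1/2}e^{-|\fm(x)|d(x)}\psi\big(\pi(x)\big)
\]
in this neighborhood and by zero elsewhere. A change of variables shows that $J^*J\to1$ in norm as $\mu\to\infty$. By $E_j(T)$ we denote the $j$th min-max value of a lower semibounded operator $T$.

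Our first result covers all mass ratios.

\begin{theorem}\label{thm1}
Let $\Sigma$ be of class $C^{1,\gamma}$ with $\frac14<\gamma\le1$, and let $\sigma:=\min\{\gamma,4\gamma-1\}$. There are $C,\mu_0>0$ such that for all $m<0<M\le+\infty$ with $\mu\ge\mu_0$,
\[
\big\|(B_{m,M}-\rmi)^{-1}-J(\Dsl_\Sigma-\rmi)^{-1}J^*\big\|\le C\mu^{-\sigma}.
\]
Let $I$ be a bounded interval whose endpoints are not eigenvalues of $\Dsl_\Sigma$. For large $\mu$ the spectra of $B_{m,M}$ and $\Dsl_\Sigma$ in $I$ consist of the same number of eigenvalues, counted with multiplicities, and the ordered eigenvalues differ by $O(\mu^{-\sigma})$. In particular, $E_j(B_{m,M}^2)=E_j(\Dsl_\Sigma^2)+O(\mu^{-\sigma})$ for each $j$.
\end{theorem}

One might expect the convergence to persist for all $C^1$, or even Lipschitz, boundaries. This is false, and Theorem~\ref{thm1} gives the exact threshold.

\begin{theorem}\label{thm2}
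Let $n\ge4$. There exist a bounded domain of class $C^{1,1/4}$, an index $j$, numbers $E'<E''$ and a sequence $\mu_k\to\infty$ such that, for all $m<0<M\le+\infty$ with $\mu=\mu_k$,
\[
E_j(B_{m,M}^2)\le E'\ \text{ if $k$ is odd},\qquad E_j(B_{m,M}^2)\ge E''\ \text{ if $k$ is even}.
\]
Hence $E_j(A_m^2)$ has no limit as $m\to-\infty$, and $E_j(B_{m,M}^2)$ has no limit along any continuous path on which $\mu\to\infty$.
\end{theorem}

For smooth boundaries the mass ratio first appears in the next term of the asymptotics, as a displacement of the hypersurface.

\begin{theorem}\label{thm3}
Let $\Sigma$ be smooth, $\Sigma^\tau:=\{s+\tau\nu(s):s\in\Sigma\}$, and let $I$ be as in Theorem~\ref{thm1}. The ordered eigenvalues of $B_{m,M}$ and of $\Dsl_{\Sigma^\tau}$ in $I$ differ by $O(\mu^{-2})$, uniformly in $m<0<M\le+\infty$.
\end{theorem}

For a sphere of radius $R$ the eigenvalues of $\Dsl_{\Sigma^\tau}$ are those of $\Dsl_\Sigma$ multiplied by $R/(R+\tau)$. Thus the rate $\mu^{-1}$ given by Theorem~\ref{thm1} for $\gamma=1$ cannot be improved, while in the symmetric case $M=|m|$ the eigenvalues converge at the rate $\mu^{-2}$ for every smooth $\Sigma$.

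Let us compare these statements with earlier work. Arrizabalaga, Le Treust and Raymond \cite{ALTR} found an effective boundary operator for $A_m^2$ when $n=3$. Moroianu, Ourmi\`eres-Bonafos and Pankrashkin \cite{MOP} proved, for smooth $\Sigma$ in any dimension, that $E_j(A_m^2)\to E_j(\Dsl_\Sigma^2)$, and that $E_j(B_{m,M}^2)\to E_j(\Dsl_\Sigma^2)$ when $\mu\to\infty$ and one mass is negligible compared with the other. Flamencourt \cite{Fl} carried this analysis over to spin manifolds. Theorem~\ref{thm1} removes the condition on the masses, treats the operators themselves rather than their squares, and gives a rate and rough boundaries. The case $M=|m|$ was studied in the physics literature, formally and on examples, by Aoki and Fukaya \cite{AF}. The different limit $M\to+\infty$ with $m$ fixed is the subject of \cite{SV,ALTMR,BCLTS,MOP,BKMP}. We are not aware of earlier results on the limit $m\to-\infty$ for boundaries of unbounded curvature. Two questions remain open here: the optimal H\"older exponent for $n\in\{2,3\}$, where our counterexample has no analog, and the optimality of $\sigma$ for $\gamma<1$.

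The exponent $\frac14$ arises as follows. At the scale $\mu^{-1}$ the boundary deviates from a hyperplane by an angle $\eps\sim\mu^{-\gamma}$, which could move the eigenvalues by $\mu\eps$. We show that the effects of order $\mu\eps$, $\mu\eps^2$ and $\mu\eps^3$ cancel, and that the effect of order $\mu\eps^4$ does not.

Several ingredients are borrowed. The normal profile $e^{-|\fm|d}$ is the Jackiw--Rebbi mode \cite{JR}, and our reduction is a Grushin problem in the sense of \cite{SZ}. The fact that mollifying a hypersurface changes its metric only quadratically is familiar from \cite{CDS}. The counterexample superposes corrugations in the manner of Nash \cite{Na}, and it exploits the second-order spectral asymmetry under metric perturbations found by Downes, Levitin and Vassiliev \cite{DLV}.

The paper has the following structure. In Section~\ref{sec-geom} we construct $\Dsl_\Sigma$. Section~\ref{sec-comp} contains the main estimate, which compares $B_{m,M}$ with the Dirac operator of a nearby smooth hypersurface. Its test functions are built from a scalar transmission problem. Theorems~\ref{thm1}, \ref{thm2} and~\ref{thm3} are proved in Sections~\ref{sec-thm1}, \ref{sec-thm2} and~\ref{sec-thm3}.

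\subsection{Notation}

Scalar products are antilinear in the first argument. The symbol $\|\cdot\|$ denotes the $L^2$ norm over the natural domain, or the operator norm. The matrices $\cB(x)$ are Hermitian, anticommute with $\beta$, and satisfy $\cB(x)\cB(x')+\cB(x')\cB(x)=2x\cdot x'$. We put $c(x):=\beta\cB(x)$, which is skew-Hermitian, and
\[
T:=\beta B_{m,M}=\beta D_0+\fm=\sum\nolimits_j\cB(e_j)\partial_{e_j}+\fm,
\]
where $(e_j)$ is any orthonormal basis of $\RR^n$. For a function $u$ with one-sided traces on $\Sigma$, we write $[u]$ for the outer trace minus the inner one and $\{u\}$ for their mean. Differential expressions are applied to such functions on $\RR^n\setminus\Sigma$.

\section{Dirac operators on hypersurfaces}\label{sec-geom}

\subsection{Smooth hypersurfaces}

Let $S$ be a smooth closed hypersurface with unit normal $\bn$ and shape operator $W=\mathrm{d}\bn$, and let $H_k$ be the elementary symmetric functions of its principal curvatures. The bundle $\ker(1-\cB(\bn))$ is the spinor bundle of $S$. Its Clifford multiplication is $c$, and its spin connection $\nabla_X=\frac12(1+\cB(\bn))\partial_X$ satisfies
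\begin{equation}\label{gauss}
\partial_X\psi=\nabla_X\psi+\tfrac12\cB(WX)\psi.
\end{equation}
The Dirac operator is $\Dsl_S=\sum_jc(e_j)\nabla_{e_j}$, with $(e_j)$ an orthonormal tangent frame. For even $n$ this fixes one of the two sign conventions. The Schr\"odinger--Lichnerowicz formula reads
\begin{equation}\label{lich}
\|\Dsl_S\psi\|^2=\|\nabla\psi\|^2+\tfrac12\int_SH_2|\psi|^2\dd s;
\end{equation}
see \cite{BGM,MOP} for these facts. Spinors on the parallel hypersurface $S^t:=\{s+t\bn(s)\}$ can be viewed as spinors on $S$, and then
\begin{equation}\label{parallel}
\Dsl_{S^t}=\sum\nolimits_jc(e_j)\nabla_{(1+tW)^{-1}e_j}.
\end{equation}

Now let $S_r$ move with normal velocity $v$, so that $\dot\bn=-\nabla v$. We transport points along the normal trajectories and spinors by $\dot\psi=\frac12\cB(\dot\bn)\cB(\bn)\psi$, and we divide by the square root of the Jacobian. This identifies the spaces $\cH_{S_r}$ unitarily. In this identification the formula of Bourguignon and Gauduchon \cite{BG}, see also \cite{BGM}, becomes
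\begin{equation}\label{bg}
\partial_r\Dsl_{S_r}=-\cK_{vW},\qquad
\langle\phi,\cK_k\psi\rangle:=\tfrac12\sum\nolimits_j\Big(\langle\phi,c(ke_j)\nabla_{e_j}\psi\rangle+\langle c(ke_j)\nabla_{e_j}\phi,\psi\rangle\Big).
\end{equation}
If $k$ is the symmetric part of $\nabla Z$ for a tangent field $Z$, then $\cK_k=\pm[\Dsl_S,L_Z]$ by diffeomorphism invariance \cite{BG}. Here $L_Z=\nabla_Z+O(|\nabla Z|)$ is the Lie derivative of spinor-valued half-densities, which is skew-symmetric. Finally, for a function $\varphi$ transported by the flow, the variation formula of Reilly \cite{Re} gives
\begin{equation}\label{reilly}
\partial_r\int_{S_r}H_2\varphi\dd s=\int_{S_r}\big(\langle(H_1-W)\nabla v,\nabla\varphi\rangle+3H_3v\varphi\big)\dd s.
\end{equation}

\subsection{Hypersurfaces of class $C^{1,\gamma}$}

Let $\frac14<\gamma\le1$. Write $\Omega=\{\varrho<0\}$ with $\varrho\in C^{1,\gamma}(\RR^n)$ and $|\nabla\varrho|\ge1$ on $\{|\varrho|\le1\}$. Let $\varrho_r$ be the convolution of $\varrho$ with an even mollifier of width $r\le r_0$, and $\Sigma_r:=\{\varrho_r=0\}$. One has
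\[
|\partial_r\varrho_r|+|\nabla\varrho_r-\nabla\varrho|\le Cr^\gamma,\qquad|\nabla^2\varrho_r|+|\nabla\partial_r\varrho_r|\le Cr^{\gamma-1}.
\]
Hence, for small $r_0$, the hypersurfaces $\Sigma_r$ are smooth, and their normal velocity $v=-\partial_r\varrho_r/|\nabla\varrho_r|$ and shape operator satisfy
\begin{equation}\label{moll}
|v|\le Cr^\gamma,\qquad|\nabla v|+|W|\le Cr^{\gamma-1}.
\end{equation}
As $r^{\gamma-1}$ is integrable, the normal flow and the transport of spinors extend to $r=0$. The flow $\Sigma\to\Sigma_r$ differs from the identity by $O(r^{1+\gamma})$, and its differential by $O(r^\gamma)$. Following it by a parallel shift with $|t|\le r$, we obtain $C^1$ diffeomorphisms $\Phi:\Sigma\to\Sigma_r^t$ and unitary maps $\cU_{r,t}:\cH_\Sigma\to\cH_{\Sigma_r^t}$ with
\begin{equation}\label{transport}
|\Phi(p)-p|\le Cr,\qquad(\cU_{r,t}^{-1}\psi)(p)=\big(1+O(r^\gamma)\big)\psi\big(\Phi(p)\big).
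\end{equation}
The maps $\Phi$ are uniformly bi-Lipschitz. Put
\[
\Lambda_r:=r^{2\gamma-1}+r^{(\gamma-1)/2}\ge1,\qquad\text{so that}\quad r^{2\gamma}\Lambda_r\le r\Lambda_r^2\le4r^\sigma.
\]
A direct use of \eqref{lich} would give the next lemma only with $r^{\gamma-1}$ in place of $\Lambda_r$.

\begin{lemma}\label{lem-grad}
On $S=\Sigma_r^t$ with $|t|\le r$ one has $\|\nabla\psi\|\le C\|\Dsl_S\psi\|+C\Lambda_r\|\psi\|$.
\end{lemma}

\begin{proof}
Let $t=0$ and $\varphi=|\psi|^2$. Integrating \eqref{reilly} from $r$ to $r_0$ and using \eqref{moll}, we get
\begin{align*}
\Big|\int_{\Sigma_r}H_2\varphi\dd s\Big|&\le C\|\varphi\|_{L^1}+C\int_r^{r_0}\big(\rho^{2\gamma-2}\|\nabla\varphi\|_{L^1}+\rho^{4\gamma-3}\|\varphi\|_{L^1}\big)\dd\rho\\
&\le C\Lambda_r\|\psi\|\,\|\nabla\psi\|+C\Lambda_r^2\|\psi\|^2.
\end{align*}
Now \eqref{lich} gives the claim. For $t\ne0$, the operator \eqref{parallel} differs from the one for $t=0$ by $O(r^\gamma)\nabla$, and this term is absorbed.
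\end{proof}

\begin{lemma}\label{lem-limit}
There is a self-adjoint operator $\Dsl_\Sigma$ in $\cH_\Sigma$ with compact resolvent such that
\[
\big\|\cU_{r,t}^{-1}(\Dsl_{\Sigma_r^t}-\rmi)^{-1}\cU_{r,t}-(\Dsl_\Sigma-\rmi)^{-1}\big\|\le Cr^\sigma,\qquad|t|\le r\le r_0.
\]
If $\gamma=1$, then $\Dsl_\Sigma=\sum_jc(e_j)\nabla_{e_j}$ with domain $H^1(\Sigma,\CC^N)\cap\cH_\Sigma$.
\end{lemma}

\begin{proof}
Let $R_{r,t}(z):=\cU_{r,t}^{-1}(\Dsl_{\Sigma_r^t}-z)^{-1}\cU_{r,t}$. By \eqref{bg}, \eqref{moll} and Lemma~\ref{lem-grad},
\[
\|\partial_rR_{r,0}(\pm\rmi y)\|\le Cy^{-1}r^{2\gamma-1}\Lambda_r\le Cy^{-1}r^{\sigma-1},\qquad y\ge1.
\]
So $R_{r,0}(\pm\rmi y)$ converges in norm as $r\to0$, with error at most $Cr^\sigma/y$. The limit $R$ is compact and satisfies the resolvent identity and $R(\rmi y)^*=R(-\rmi y)$. The error bound also shows that $-\rmi yR(\rmi y)\to1$ strongly as $y\to\infty$. Hence $R$ is the resolvent of a self-adjoint operator $\Dsl_\Sigma$.

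Next we vary $t$, for which $v=1$. Let $\bn':=\nabla\varrho_{\sqrt r}/|\nabla\varrho_{\sqrt r}|$, and let $Z$ be the tangential part of $-\bn'$ on $\Sigma_r^t$. Then $\nabla_XZ=(\bn\cdot\bn')WX-(\partial_X\bn')^{\mathrm{tan}}$. Since $|\bn-\bn'|\le Cr^{\gamma/2}$, we have $1-\bn\cdot\bn'=O(r^\gamma)$, and so $|W-\nabla Z|\le C\Lambda_r$. Thus $\cK_W=\pm[\Dsl_{\Sigma_r^t},L_Z]+\cK_k$ with $|k|\le C\Lambda_r$. Lemma~\ref{lem-grad} yields
\[
\|\partial_tR_{r,t}(\rmi)\|\le C(\Lambda_r+r^{\gamma-1}+\Lambda_r^2)\le Cr^{\sigma-1},
\]
and it remains to integrate over $|t|\le r$.

If $\gamma=1$, then $\Lambda_r$ and $W$ are bounded, so the resolvents of $\Dsl_{\Sigma_r}$ are uniformly bounded from $L^2$ to $H^1$. The coefficients of $\Dsl_{\Sigma_r}$, pulled back by $\Phi$, converge uniformly. Passing to weak limits, we see that $\Dsl_\Sigma$ is a restriction of the symmetric operator in the statement, hence equal to it.
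\end{proof}

\section{Comparison with a nearby smooth hypersurface}\label{sec-comp}

\subsection{Setting and statement}

In this section the unit of length is chosen so that $\mu=1$. We write $a:=|m|$, $b:=M<\infty$, $\kappa:=a+b$ and $B:=B_{m,M}$. Let $\eps>0$ and $L:=\eps^{-1/2}$. We assume that $\Sigma$ is of class $C^{1,1/4}$ and that a smooth closed hypersurface $S$, with $\Dsl:=\Dsl_S$, satisfies the following conditions.
\begin{itemize}
\item[(H1)] $|W|\le\eps$, and $(s,t)\mapsto s+t\bn(s)$ is injective on $S\times(-3L,3L)$.
\item[(H2)] $\Sigma$ is the graph $t=f(s)$, the domain $\Omega$ lies on the side $t<f(s)$, and $|f+\tau|+|\nabla f|\le\eps$.
\item[(H3)] $|\nu(x)-\nu(x')|\le\eps\big(|x-x'|^{1/8}+|x-x'|\big)$ for all $x,x'\in\Sigma$.
\item[(H4)] $\|\nabla\psi\|\le K\|\Dsl\psi\|+\lambda\|\psi\|$ for all smooth spinors $\psi$ on $S$.
\end{itemize}
Put $y:=t-f(s)$ and $\chi(y):=e^{-|\fm||y|}$. For $|t|\le2L$ we have $d\le|y|\le(1+C\eps)d$. Note that
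\begin{equation}\label{moments}
\chi'+\fm\chi=0,\qquad\int_\RR\chi^2\dd y=\sz\in[\tfrac12,1],\qquad\int_\RR(y-\tau)\chi^2\dd y=0.
\end{equation}
Let $\zeta(t)$ be a smooth cutoff, equal to $1$ for $|t|\le L$ and to $0$ for $|t|\ge2L$, with $|\zeta'|\le2/L$. Define $J_0\psi:=\sz^{-1/2}\zeta(t)\chi(y)\psi(s)$. Then $\|J_0^*J_0-1\|\le C\eps$.

\begin{prop}\label{prop}
There are $\eps_0,C>0$, depending only on $n$ and $K$, such that for $\eps\le\eps_0$, $0<\delta\le1$ and $\eta:=\delta+\lambda+\eps^2$,
\[
\delta\,\big\|(B-\rmi\delta)^{-1}-J_0(\Dsl-\rmi\delta)^{-1}J_0^*\big\|\le C\Big(\eps+\frac{\eta^2}{\delta}\Big).
\]
\end{prop}

It suffices to prove this for smooth $\Sigma$. Indeed, $f$ is a $C^{1,1/8}$ limit of smooth functions. Their graphs satisfy (H2) and (H3) with $2\eps$, which affects only the constants below. The mass functions converge in $L^p$ for every finite $p$, so the resolvents converge in norm, and so do the maps $J_0$. For the rest of the section $\Sigma$ is smooth and $\eps$ is small.

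\subsection{A scalar transmission problem}

We use two classical estimates. First, if $F$ is bounded and continuous on the closure of an open set $G$, and $\Delta F=k^2F$ in $G$ with $k>0$, then
\begin{equation}\label{maxp}
|F(x)|\le C\sup_{x'\in\partial G}e^{-3k|x-x'|/4}|F(x')|.
\end{equation}
This follows by comparison with the radial solution $\int_{\mathbb{S}^{n-1}}e^{k(\,\cdot\,-x)\cdot\omega}\dd\omega$. Second, let $|g|_\kappa$ denote the $C^{1/8}$ norm of a function $g$ on $\Sigma$ after dilation by the factor $\kappa$. The single layer potential $\cS g:=(-\Delta+\kappa^2)^{-1}(g\delta_\Sigma)$ satisfies
\begin{equation}\label{layer}
|\kappa\cS g|_\kappa\le C\|g\|_\infty,\qquad\kappa|\cS g|+|\nabla\cS g|\le C|g|_\kappa\,e^{-\kappa d/2}\quad\text{off }\Sigma.
\end{equation}
After the dilation these are the standard H\"older estimates on a uniformly $C^{1,1/8}$ hypersurface \cite[Chapter~II]{Mi}, combined with the exponential decay of the kernel.

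\begin{lemma}\label{lem-scalar}
There is a real continuous function $v$ on $\RR^n$, smooth up to $\Sigma$ on each side, such that with $w:=1-\fm v$,
\begin{gather}
\Delta w=\fm^2w\ \text{ off }\Sigma,\qquad[\partial_\nu v]=\kappa v\ \text{ on }\Sigma,\qquad|\kappa v|_\kappa\le C\eps,\label{vw1}\\
|w-\chi|+|\nabla v-\chi\bn|\le C\eps\,e^{-|\fm||y|/4}\quad\text{for }|t|\le2L.\label{vw2}
\end{gather}
\end{lemma}

\begin{proof}
Let $w_0$ be the bounded solution of $\Delta w_0=\fm^2w_0$ off $\Sigma$ with $w_0=1$ on $\Sigma$. Fix one side of $\Sigma$ and dilate it by $|\fm|\ge1$, which preserves (H3). Call the result $G$. Place the origin at a point of $\partial G$, and let $e$ be the outer normal of $G$ there.

By (H1) and (H2), in the ball $|x|\le L$ we have $x\cdot e\le|x|/10$ in $G$ and $|x\cdot e|\le C\eps(1+|x|^2)$ on $\partial G$. Hence $|w_0-e^{x\cdot e}|\le C\eps e^{3|x|/4}$ on the whole boundary of $G\cap\{|x|<L\}$. By \eqref{maxp}, $w_0-e^{x\cdot e}=O(\eps)$ in $G\cap\{|x|<2\}$. On $\partial G\cap\{|x|<2\}$ this function is $O(\eps)$ in $C^{1,1/8}$ by (H3). The boundary Schauder estimate \cite[Corollary~8.36]{GT} then shows that it is $O(\eps)$ in $C^{1,1/8}(G\cap\{|x|<1\})$. As the origin was arbitrary, the outer normal derivative of $w_0$ is $1+O(\eps)$ in $C^{1/8}(\partial G)$.

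By (H3), the solution $\nabla w_0-w_0e$ is therefore $O(\eps(1+|x|))$ on all of $\partial G$. By \eqref{maxp} it is $O(\eps e^{-\dist(x,\partial G)/2})$ at the points $x\in G$ with $|x|\le2\dist(x,\partial G)$. We undo the dilation and, for $x=(s,t)$, take the origin at $(s,f(s))$. This gives
\[
|\nabla w_0+\fm w_0\bn|\le C\eps|\fm|e^{-|\fm|d/2}\quad\text{for }|t|\le2L.
\]
Integration of $\partial_t(w_0/\chi)$ yields $|w_0-\chi|\le C\eps e^{-|\fm||y|/4}$. So $v_0:=(1-w_0)/\fm$ and $w_0$ satisfy \eqref{vw2}. Moreover, $v_0=0$ on $\Sigma$, and $g:=[\partial_\nu v_0]$ satisfies $|g|_\kappa\le C\eps$.

Let $v_1\in H^1(\RR^n)$ solve the coercive problem $(-\Delta+\fm^2+\kappa\delta_\Sigma)v_1=g\delta_\Sigma$. The maximum principle gives $\kappa\|v_1\|_\infty\le\|g\|_\infty\le C\eps$. In the representation
\[
v_1=\cS(g-\kappa v_1)+(-\Delta+\kappa^2)^{-1}(\kappa^2-\fm^2)v_1
\]
the last term has gradient $O(\eps)$. The two bounds \eqref{layer} give successively $|\kappa v_1|_\kappa\le C\eps$ and $|\nabla v_1|\le C\eps$. By \eqref{maxp}, $|\fm v_1|+|\nabla v_1|\le C\eps e^{-3|\fm|d/4}$. The function $v:=v_0+v_1$ has all the required properties.
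\end{proof}

\subsection{Test functions}

Define the matrix function $U:=w+\cB(\nabla v)$. Off $\Sigma$ we have $\nabla w=-\fm\nabla v$ and $\Delta v=-\fm w$, and on $\Sigma$ we have $[w]=-\kappa v$. Hence
\begin{equation}\label{U}
TU=0\ \text{ off }\Sigma,\qquad[U]=-\kappa v\big(1-\cB(\nu)\big).
\end{equation}
Our corrected test functions are $J_1\psi:=(4\sz)^{-1/2}\zeta\,U\psi(s)$. They jump across $\Sigma$, so we use the form
\[
q(u,u'):=\langle u,Bu'\rangle+\int_\Sigma\big\langle\{u\},\beta\cB(\nu)[u']\big\rangle\dd s
\]
on $H^1(\RR^n\setminus\Sigma,\CC^N)$. It is Hermitian by integration by parts. We put
\[
\|u\|_\fm^2:=\int|\fm||u|^2\dd x,\qquad\|u\|_*^2:=\|u\|_\fm^2+\|\{u\}\|^2+\|[u]\|^2,
\]
so that $|q(u,u')|\le\|u\|_*\big(\|Bu'\|+\|[u']\|\big)$.

\begin{lemma}\label{lem-test}
For smooth spinors $\phi,\psi$ on $S$ one has $\|J_1\psi-J_0\psi\|\le C\eps\|\psi\|$ and
\begin{gather}
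\|BJ_1\psi-J_0\Dsl\psi\|+\|[J_1\psi]\|\le C\eps\|\nabla\psi\|+C\eps^2\|\psi\|,\label{resid}\\
\big|q(J_1\phi,J_1\psi)-\langle\phi,\Dsl\psi\rangle\big|\le C\eps^2\big(\|\phi\|\,\|\nabla\psi\|+\|\nabla\phi\|\,\|\psi\|\big).\label{energy}
\end{gather}
\end{lemma}

\begin{proof}
Write $\nabla v=(\partial_tv)\bn+Y$ with $Y\perp\bn$, and put $h:=w+\partial_tv$ and $p:=w-\partial_tv$. Then $U$ acts as $h+\cB(Y)$ on $\ker(1-\cB(\bn))$ and as $p+\cB(Y)$ on $\ker(1+\cB(\bn))$. By \eqref{vw2}, the functions $h-2\chi$, $p$ and $Y$ are $O(\eps e^{-|y|/4})$. This proves the first bound.

Call a matrix \emph{simple} if it equals $p'+\cB(Y')$ with $p'\in\RR$ and $Y'\perp\bn$. Simple matrices satisfy
\begin{equation}\label{simple}
\Re\big\langle(p'+\cB(Y'))\psi,\ \beta(p''+\cB(Y''))\psi\big\rangle=0\quad\text{if }\cB(\bn)\psi=\psi.
\end{equation}
Indeed, the terms of degree $0$ and $2$ in $Y',Y''$ anticommute with $\cB(\bn)$ and drop out. What remains is $\langle\psi,c(p'Y''-p''Y')\psi\rangle$, which is imaginary.

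Let $e_j$ be principal directions at $s$, with principal curvatures $k_j$. By \eqref{gauss} and \eqref{U},
\begin{gather*}
T(\zeta U\psi)=\zeta\sum_j\frac{\cB(e_j)(h+\cB(Y))}{1+tk_j}\nabla_{e_j}\psi+E\psi,\\
E:=\frac\zeta2\sum_j\frac{k_j}{1+tk_j}\Big(p+\cB\big(2(Y\cdot e_j)e_j-Y\big)\Big)+\zeta'\big(h-\cB(Y)\big).
\end{gather*}
The matrix $E$ is simple and is $O(\eps^2e^{-|y|/8})$. On $\Sigma$ we have $\cB(\nu)[U]\psi=\kappa v\,\cB(\bn-\nu)\psi=E'\psi$ with $E'$ simple and $E'=O(\eps^2)$. This proves \eqref{resid}.

The number $q(J_1\psi,J_1\psi)$ is real. By \eqref{simple}, neither $E$ nor the boundary term contributes to it. In the other terms only the part of $(h-\cB(Y))\cB(e_j)(h+\cB(Y))$ that anticommutes with $\cB(\bn)$ survives, and this part is $h^2\cB(e_j)-\cB(Y)\cB(e_j)\cB(Y)$. Therefore
\begin{gather*}
q(J_1\psi,J_1\psi)=\Re\int_S\sum_j\langle\psi,a_j\nabla_{e_j}\psi\rangle\dd s,\\
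a_j=\frac{c(e_j)}{4\sz}\int\zeta^2h^2\big(1+t(H_1-k_j)\big)\dd t+O(\eps^2).
\end{gather*}
By \eqref{moments} and (H2), $\int\zeta^2h^2t\dd t=4\sz(\tau+f)+O(\eps)=O(\eps)$. Next, $h^2=4w\partial_tv+p^2=-\frac2\fm\partial_t(w^2)+p^2$. With $v$ evaluated on $\Sigma$, we obtain
\[
\int\zeta^2h^2\dd t=\frac2a(1+av)^2+\frac2b(1-bv)^2+O(\eps^2)=4\sz+2\kappa v^2+O(\eps^2)=4\sz+O(\eps^2).
\]
Thus $a_j=c(e_j)+O(\eps^2)$, and polarization gives \eqref{energy}.
\end{proof}

\subsection{Lower bound on the complement}

Let $P$ be the spectral projection of $\Dsl$ for $[-1,1]$, and let $\cE$ be its range. By \eqref{lich} and (H1), $\|\nabla\psi\|\le C\|\psi\|$ on $\cE$.

\begin{lemma}\label{lem-coer}
Let $u\in H^1(\RR^n,\CC^N)$, $\phi\in\cE$ and $r:=u-J_1\phi$. If $PJ_0^*r=0$, then
\[
\|r\|_*\le C\cN,\qquad\cN:=\|Bu\|+\|\nabla\phi\|+\eps^2\|\phi\|.
\]
\end{lemma}

\begin{proof}
By \eqref{resid} we have $\|Br\|+\|[r]\|\le C\cN$.

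\emph{Step 1: $\|r\|_*\le C(\|r\|+\cN)$.} We first remove the jump of $r$. The matrix $\mathcal{J}:=\frac12[U](1+\cB(\bn))=\frac12\kappa v\,\cB(\nu-\bn)(1+\cB(\bn))$ satisfies $|\mathcal{J}|_\kappa\le C\eps^2$ by \eqref{vw1}, (H2) and (H3). Put $U':=(\kappa-\beta D_0)\cS(\cB(\nu)\mathcal{J})$. Then $[U']=\mathcal{J}$ and $\beta D_0U'=-\kappa U'$ off $\Sigma$, and \eqref{layer} gives $|U'|\le C\eps^2e^{-\kappa d/2}$. Hence $\tilde r:=r+(4\sz)^{-1/2}\zeta U'\phi$ belongs to $H^1(\RR^n,\CC^N)$, and
\[
\|\tilde r\|_\fm\le\|r\|_\fm+C\cN,\qquad\|\nabla\tilde r\|=\|D_0\tilde r\|\le C\kappa^{1/2}\big(\|r\|_\fm+\cN\big).
\]
On the side of $\Sigma$ where $|\fm|\ge\kappa/2$, the trace inequality gives
\[
\|\tilde r\|_{L^2(\Sigma)}^2\le C\kappa^{-1}\|\nabla\tilde r\|^2+C\|\tilde r\|_\fm^2.
\]
So $\|r\|_*\le C(\|r\|_\fm+\cN)$. On the other hand,
\[
\Re\langle r,Tr\rangle=\int\fm|r|^2\dd x-\Re\int_\Sigma\big\langle\{r\},\cB(\nu)[r]\big\rangle\dd s.
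\]
Thus $|\int\fm|r|^2\dd x|\le C\cN\|r\|_*$. As one of $a,b$ equals $1$, this gives $\|r\|_\fm^2\le2\|r\|^2+C\cN\|r\|_*$, and Step 1 follows.

\emph{Step 2: a model operator.} Write $\CC^N$-valued functions of $(s,y)\in S\times\RR$ as $z=z_1+\beta z_2$ with $\cB(\bn)z_i=z_i$. With respect to the product measure, consider
\[
B_0:=\begin{pmatrix}\Dsl&Q^*\\Q&-\Dsl\end{pmatrix},\qquad Q:=\partial_y+\fm.
\]
One has
\begin{gather*}
\|B_0z\|^2=\|\Dsl z_1\|^2+\|\Dsl z_2\|^2+\|Qz_1\|^2+\|Q^*z_2\|^2,\\
\|Q^*z_2\|^2=\|\partial_yz_2\|^2+\|\fm z_2\|^2+\kappa\|z_2(\cdot,0)\|^2.
\end{gather*}
So $QQ^*\ge1$, and $Q^*Q\ge1$ on the orthogonal complement of $\ker Q=\CC\chi$. Consequently $B_0^2\ge1$ on the orthogonal complement of the invariant subspace $\cE\otimes\chi$. For $F$ in this complement we can solve $B_0z=F$ with $\|z\|\le\|F\|$, and we claim that
\begin{equation}\label{model}
\|z\|_\fm+\|z(\cdot,0)\|+\|\nabla z_1\|+\|\nabla z_2\|+\big\||\fm|^{-1/2}\partial_yz\big\|\le C\|F\|.
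\end{equation}
The terms with $\nabla$ are controlled by \eqref{lich}, and the other terms in $z_2$ by the identities above. For $z_1$ we use
\[
\pm\Re\int_{\pm y>0}\langle z_1,Qz_1\rangle=\int_{\pm y>0}|\fm||z_1|^2-\tfrac12\|z_1(\cdot,0)\|^2.
\]
On a side where $|\fm|=1$ this bounds the trace. On the other side it then bounds $\|z_1\|_\fm$. Finally $\partial_yz_1=Qz_1-\fm z_1$, which proves \eqref{model}.

\emph{Step 3: duality.} Take $F:=\zeta r\det(1+tW)$. The assumption $PJ_0^*r=0$ means that $F\perp\cE\otimes\chi$. Let $z$ be as in Step 2, and view $\zeta z$ as an element of $H^1(\RR^n,\CC^N)$. Writing $B$ in the coordinates $(s,y)$ and using \eqref{gauss}, $|tW|\le2\eps^{1/2}$ and $|\nabla f|\le\eps$, we find
\[
|B(\zeta z)-\zeta B_0z|\le C\eps^{1/2}\big(|\partial_yz|+|\nabla z_1|+|\nabla z_2|+|z|\big).
\]
By \eqref{model}, $q(r,\zeta z)=\|F\|^2+O(\eps^{1/2})\|r\|_\fm\|F\|$. Since $q$ is Hermitian, we also have $|q(r,\zeta z)|\le C\|\zeta z\|_*\,\cN\le C\|F\|\cN$. Hence $\|\zeta r\|\le C\cN+C\eps^{1/2}\|r\|_\fm$.

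The function $(1-\zeta)r$ vanishes near $\Sigma$, and the mass is constant with $|\fm|\ge1$ on each side. Therefore
\[
\|(1-\zeta)r\|\le\|B((1-\zeta)r)\|\le C\cN+C\eps^{1/2}\|r\|.
\]
We insert these two bounds into Step 1 and absorb the terms with $\eps^{1/2}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop}}

Let $\|g\|=\|g'\|=1$ and $u:=\delta(B+\rmi\delta)^{-1}g'$. Then $\|u\|\le1$ and $\|Bu\|\le\delta$. As $PJ_0^*J_1=1+O(\eps)$ on $\cE$, we can write $u=J_1\phi+r$ with $\phi\in\cE$, $\|\phi\|\le C$ and $PJ_0^*r=0$.

For $\psi\in\cE$ we have $\langle r,J_0\Dsl\psi\rangle=0$, so \eqref{resid} gives $|q(r,J_1\psi)|\le C\eps\|r\|_*\|\psi\|$. We take $\psi=\Dsl\phi$ in the identity
\begin{equation}\label{split}
\langle Bu,J_1\psi\rangle=q(J_1\phi,J_1\psi)+q(r,J_1\psi).
\end{equation}
With \eqref{energy} this yields $\|\Dsl\phi\|\le C(\delta+\eps^2+\eps\|r\|_*)$. Together with (H4) and Lemma~\ref{lem-coer}, we obtain
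\[
\|r\|_*+\|\nabla\phi\|\le C\eta.
\]

Now let $\psi:=\delta P(\Dsl-\rmi\delta)^{-1}J_0^*g$. Then $\|\psi\|\le C$ and $\|\nabla\psi\|\le C\eta$ by (H4). By \eqref{resid} and \eqref{energy}, the right-hand side of \eqref{split} equals $\langle\phi,\Dsl\psi\rangle+O(\eta^2)$. Also $\langle u,J_1\psi\rangle=\langle\phi,\psi\rangle+O(\eps+\eta)$. With errors $O(\eps+\eta^2/\delta)$ we therefore have
\begin{align*}
\langle g',J_0\psi\rangle&\approx\delta^{-1}\big\langle(B+\rmi\delta)u,J_1\psi\big\rangle\approx\delta^{-1}\big\langle\phi,(\Dsl-\rmi\delta)\psi\big\rangle\\
&=\langle J_0\phi,g\rangle\approx\langle u,g\rangle=\big\langle g',\delta(B-\rmi\delta)^{-1}g\big\rangle.
\end{align*}
Finally, $\|\delta(1-P)(\Dsl-\rmi\delta)^{-1}\|\le\delta\le\eta^2/\delta$, so the projection $P$ can be dropped from the definition of $\psi$. This proves the proposition.\qed

\section{Proof of Theorem~\ref{thm1}}\label{sec-thm1}

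By \eqref{bkmp}, and since $J$ converges in norm as $M\to+\infty$, it suffices to obtain bounds that are uniform in finite $M$. Put $\delta:=1/\mu$, $S:=\Sigma_\delta^\tau$ and $\cU:=\cU_{\delta,\tau}$; note that $|\tau|\le\delta$.

The hypersurfaces $\Sigma_\delta$ are graphs in balls of a fixed radius and have curvature $O(\delta^{\gamma-1})$. So their normal coordinates are injective up to a distance of order $\delta^{1-\gamma}$. Moreover, $\Sigma$ is a normal graph over $\Sigma_\delta$ with height $O(\delta^{1+\gamma})$ and slope $O(\delta^\gamma)$. After dilation by $\mu$, the conditions (H1)--(H3) thus hold with $\eps=C\delta^\gamma$. Condition (H4) holds with $\lambda=C\delta\Lambda_\delta$ by Lemma~\ref{lem-grad}. Then $\eta\le C\delta\Lambda_\delta$, and $\eps+\eta^2/\delta\le C\delta^\sigma$. In the original units, Proposition~\ref{prop} reads
\begin{equation}\label{withJ0}
\big\|(B_{m,M}-\rmi)^{-1}-J_0(\Dsl_S-\rmi)^{-1}J_0^*\big\|\le C\delta^\sigma.
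\end{equation}

Let us replace $J_0$ by $J\cU^{-1}$. We have $|e^{-|\fm|d}-\zeta\chi|\le C\delta^\gamma e^{-|\fm|d/2}$. On the support of $\zeta$, the points $\Phi(\pi(x))$ and $s(x)$ of $S$ are at distance at most $C(\delta+d(x))$. We use the pointwise inequality
\[
|\psi(s)-\psi(s')|\le C\dist(s,s')\big(G(s)+G(s')\big),\qquad\|G\|\le C\|\partial\psi\|,
\]
where $G$ is the maximal function of $|\partial\psi|$, see \cite{Ha}. Its constant is uniform, because $S$ is uniformly bi-Lipschitz to a fixed manifold. The images of the measure $\sz^{-1}e^{-|\fm|d}\dd x$ under $\Phi\circ\pi$ and under $x\mapsto s(x)$ have bounded densities. Together with \eqref{transport}, \eqref{gauss} and Lemma~\ref{lem-grad}, this gives
\[
\|(J\cU^{-1}-J_0)\psi\|\le C\delta^\gamma\|\psi\|+C\delta\|\partial\psi\|\le C\delta^\gamma\big(\|\psi\|+\|\Dsl_S\psi\|\big).
\]
Hence \eqref{withJ0} holds with $J\cU^{-1}$ in place of $J_0$, and Lemma~\ref{lem-limit} gives the resolvent estimate.

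By \eqref{withJ0} and Lemma~\ref{lem-limit}, the estimate also holds with $J$ replaced by the isometry $J_0(J_0^*J_0)^{-1/2}\cU$. The resolvent identity then extends it from $\rmi$ to the left endpoint of $I$. At this real point both operators are self-adjoint, and the min-max principle gives the assertions on eigenvalues. The theorem is proved.

Two consequences show that $\Dsl_\Sigma$ is canonical. First, its resolvent is the limit of $J^*(B_{m,M}-\rmi)^{-1}J$, so it does not depend on $\varrho$ or on the mollifier. Second, the constant in \eqref{withJ0} and in Lemma~\ref{lem-limit} is uniform for $\varrho$ bounded in $C^{1,\gamma}$, and for fixed finite masses the resolvent of $B_{m,M}$ depends continuously on the domain. So the eigenvalues of $\Dsl_\Sigma$ are the limits of the classical Dirac eigenvalues along every smooth approximation of $\varrho$ that is bounded in $C^{1,\gamma}$.

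\section{Proof of Theorem~\ref{thm2}}\label{sec-thm2}

\subsection{Effect of one corrugation}

Let $\Sigma_0$ be the boundary of a smooth bounded domain, and assume that it contains a flat open cube $\mathcal{Q}$ with Euclidean coordinates $x\in\RR^{n-1}$. Fix a real $\vartheta\in C_c^\infty(\mathcal{Q})$ equal to $1$ on a smaller cube. For a real trigonometric polynomial $F$ and small $\ell>0$ put
\[
f:=\ell^{5/4}\vartheta(x)F(x/\ell).
\]
Let $\iota:\Sigma_0\to\RR^n$ be a smooth embedding with normal $\bn$ and induced metric $g$, and let $\iota':=\iota+f\bn$. Let $(e_a)$ be a $g$-orthonormal frame on $\mathcal{Q}$ with coframe $(\theta^a)$. In this frame the Dirac operator acts on half-densities by the standard formula (compare \cite{DLV})
\begin{equation}\label{local}
D=\sum_ac_a\big(e_a+\tfrac12\ddiv e_a\big)+\varkappa\sum_{a<b<c}\Theta(e_a,e_b,e_c)\,c_ac_bc_c,\qquad\Theta:=\sum_a\theta^a\wedge\mathrm{d}\theta^a.
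\end{equation}
Here the $c_a$ are constant Clifford matrices, $\ddiv$ is the coordinate divergence, and $\varkappa$ is a numerical constant. The metric of $\iota'$ is $g(A\cdot,A\cdot)$ with $A$ symmetric and positive. We use the frame $e_a':=A^{-1}e_a$ for it, so that its Dirac operator $D'$ acts in the same Hilbert space as $D$.

For fixed $x$, consider the following objects on the torus in the fast variable $y$, where $\langle\cdot\rangle$ denotes the mean value:
\begin{gather*}
\partial_a:=e_a(x)\cdot\nabla_y,\qquad D_y:=\sum_ac_a\partial_a,\qquad k_a:=-\tfrac12\vartheta^2\,\partial_aF\sum_b(\partial_bF)e_b,\\
\Xi:=\tfrac12\sum_ac_a\ddiv_yk_a,\qquad V(x):=\big\langle\Xi\,D_y^{-1}\Xi\big\rangle.
\end{gather*}
The operator $D_y$ is inverted on functions of mean zero. The matrix $V(x)$ is Hermitian. It depends continuously on the frame at $x$ and does not involve its derivatives. It changes sign when $F(y)$ is replaced by $F(-y)$.

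\begin{lemma}\label{lem-hom}
As $\ell\to0$, one has $D'\to D+V$ in the norm resolvent sense.
\end{lemma}

\begin{proof}
The new metric is $g+\mathrm{d}f\otimes\mathrm{d}f+\rho$ with $|\rho|+\ell|\nabla\rho|=O(\ell^{5/4})$. For $\rho=0$ the new coframe is $\theta^a+\varphi\,(e_af)\,\mathrm{d}f$ with $\varphi=(1+\sqrt{1+|\mathrm{d}f|^2})^{-1}$. Since $\sum_a(e_af)\theta^a=\mathrm{d}f$, the terms with second derivatives of $f$ cancel in $\Theta$, and
\[
\Theta'-\Theta=2\varphi\sum\nolimits_a(e_af)\,\mathrm{d}\theta^a\wedge\mathrm{d}f=O(\ell^{1/2}).
\]
The term $\rho$ adds $O(\ell^{1/4})$. So the last term of \eqref{local} converges uniformly. Furthermore,
\[
e_a'=e_a+\ell^{1/2}k_a(x,x/\ell)+\ell\,k_a'(x,x/\ell)+\rho_a,\qquad|\rho_a|+\ell|\nabla\rho_a|=O(\ell^{5/4}),
\]
with $k_a'$ smooth and periodic in $y$.

Put $\Xi':=\frac12\sum_ac_a\ddiv_yk_a'$ and $\cK:=\sum_ac_a\,k_a\cdot\nabla_y+\Xi$. For smooth $\psi$ let $\psi_\ell:=(1+\ell^{1/2}\chi_1+\ell\chi_2)\psi$, where the matrices $\chi_i(x,y)$ are evaluated at $y=x/\ell$. Then
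\[
D'\psi_\ell=\ell^{-1/2}(D_y\chi_1+\Xi)\psi+D\psi+(D_y\chi_2+\cK\chi_1+\Xi')\psi+O(\ell^{1/4}).
\]
Choose $\chi_1:=-D_y^{-1}\Xi$. Integration by parts gives $\langle\cK\chi_1\rangle=-\langle\Xi\chi_1\rangle=V$. As $\langle\Xi'\rangle=0$, we can choose $\chi_2$ with $D_y\chi_2+\cK\chi_1+\Xi'=V$. Then $\psi_\ell\to\psi$ and $D'\psi_\ell\to(D+V)\psi$. This proves strong resolvent convergence.

To pass to norm convergence, let $u_\ell$ and $D'u_\ell$ be bounded in $L^2$ along a sequence $\ell\to0$. We have
\[
D'-D=\sum\nolimits_i(b_i\partial_{x_i}+\partial_{x_i}b_i)+o(1),\qquad b_i=O(\ell^{1/2}),\quad\nabla b_i=O(\ell^{-1/2}).
\]
The elliptic estimate for $D$ gives $\|u_\ell\|_{H^1}=O(\ell^{-1/2})$. So $Du_\ell$ is the sum of a bounded sequence in $L^2$ and of the terms $-\partial_{x_i}(b_iu_\ell)$, which tend to zero in $H^{-1}$. Hence $(u_\ell)$ is precompact in $L^2$.

Now let $g_\ell\rightharpoonup g_0$ weakly. The strong convergence of the adjoint resolvents gives $(D'-\rmi)^{-1}g_\ell\rightharpoonup(D+V-\rmi)^{-1}g_0$, and precompactness makes this convergence strong. As the limit resolvent is compact, norm convergence follows.
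\end{proof}

Let $D^{(0)}$ and $V_0$ correspond to $\Sigma_0$ with the Euclidean frame on $\mathcal{Q}$.

\begin{lemma}\label{lem-shift}
If $n\ge4$, there are $F$ and $j$ with $E_j\big((D^{(0)}+V_0)^2\big)<E_j\big((D^{(0)})^2\big)$.
\end{lemma}

\begin{proof}
Let $F$ depend on $y_1,y_2,y_3$ only. Then $\Xi=-\frac14\vartheta^2c\big(Z+\frac12\nabla|\nabla F|^2\big)$ with $Z:=\Delta F\,\nabla F$, and $D_y^{-1}=D_y(-\Delta)^{-1}$. So $V_0$ is a real combination of the skew-Hermitian matrices $c_a$ and of the Hermitian matrix $c_1c_2c_3$. As $V_0$ is Hermitian, only the last one occurs. The gradient term does not contribute to its coefficient, and
\[
V_0=\tfrac1{16}\vartheta^4\,\mathfrak{h}\,c_1c_2c_3,\qquad\mathfrak{h}:=\big\langle Z\cdot\curl(-\Delta)^{-1}Z\big\rangle.
\]
Take $F=2\Re\big(e^{\rmi q_1\cdot y}+e^{\rmi q_2\cdot y}+e^{\rmi q_3\cdot y}+\rmi e^{\rmi q_4\cdot y}\big)$ with
\[
q_1=(1,0,0),\quad q_2=(0,1,0),\quad q_3=(1,0,1),\quad q_4=(-2,-1,-1),
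\]
and put $n_i:=|q_i|^2$. Two frequencies $q,q'$ of $F$ contribute $\rmi(|q|^2-|q'|^2)\widehat F(q)\widehat F(q')\,q$ to $\widehat Z(q+q')$, modulo a multiple of $q+q'$ which does not affect $\mathfrak{h}$. So $\mathfrak{h}$ is a sum over quadruples of frequencies with zero sum, and each term contains a determinant of three of them. The only such quadruples that are not coplanar are $\pm(q_1,q_2,q_3,q_4)$. As $\det(q_1,q_2,q_3)=1$, summing over the cyclic permutations $(a,b,c)$ of $(1,2,3)$ we find
\[
\mathfrak{h}=-4\sum\frac{(n_a-n_b)(n_c-n_4)}{|q_a+q_b|^2}=-4\Big(0+\frac53-1\Big)=-\frac83.
\]
After multiplying $F$ by a constant we get $V_0=-\varsigma\vartheta^4c_1c_2c_3$ with any prescribed $\varsigma>0$.

Let $\xi\in\RR^3$ with $|\xi|=\varsigma$. The Hermitian matrices $\rmi c(\xi)$ and $\varsigma c_1c_2c_3$ commute and have the same square. Conjugation by $c(\xi')$, with $\xi'\in\RR^3$ a unit vector orthogonal to $\xi$, changes the sign of the first matrix only. So their difference annihilates some unit vector $\psi_\xi$. Fix a real $\varphi\in C_c^\infty(\{\vartheta=1\})$ with $\|\varphi\|=1$. Then
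\[
(D^{(0)}+V_0)\big(\varphi e^{\rmi\xi\cdot x}\psi_\xi\big)=c(\nabla\varphi)e^{\rmi\xi\cdot x}\psi_\xi.
\]
Choose $j$ with $E_j((D^{(0)})^2)>\|\nabla\varphi\|^2$, and take $j$ distinct directions of $\xi$. As $\varsigma\to\infty$, these $j$ test functions become orthogonal, and so do their images. The min-max principle gives $\limsup_{\varsigma\to\infty}E_j((D^{(0)}+V_0)^2)\le\|\nabla\varphi\|^2$.
\end{proof}

\subsection{Superposition of corrugations}

Fix $F$ and $j$ as in Lemma~\ref{lem-shift}. Denote the two eigenvalues in that lemma by $E_-<E_+$, and put $\omega:=(E_+-E_-)/5$. Starting with the inclusion $\iota_0$ of $\Sigma_0$, define
\[
\iota_{k+1}:=\iota_k+\ell_k^{5/4}\,\vartheta(x)\,F\big((-1)^kx/\ell_k\big)\,\bn_k,\qquad\Sigma_k:=\iota_k(\Sigma_0),
\]
and update the frame on $\mathcal{Q}$ at each step as above. The numbers $\ell_k\le\ell_{k-1}/2$ are chosen inductively. Each of the finitely many requirements on $\ell_k$ below holds once $\ell_k$ is small enough.

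First, we require $\|\iota_{k+1}-\iota_k\|_{C^i}\le C\ell_k^{5/4-i}$ for $i=0,1,2$ with $C$ independent of $k$. This is possible because the derivatives of $\bn_k$ enter only the terms of lower order in $\ell_k$. Since
\[
\sum\nolimits_k\min\{\ell_k^{1/4},\ell_k^{-3/4}\rho\}\le C\rho^{1/4}\quad\text{for all }\rho>0,
\]
the limit $\iota$ is of class $C^{1,1/4}$, and $\|\iota-\iota_k\|_{C^{1,1/8}}\le C\ell_k^{1/8}$. For small $\ell_0$ it is an embedding, and $\Sigma:=\iota(\Sigma_0)$ bounds a domain $\Omega$.

Second, let $D^{(k)}$ be the Dirac operator of $\Sigma_k$, and let $V_k$ be the potential defined by $F$ and the $k$th frame. Put
\[
(D_k^+,D_k^-):=\begin{cases}(D^{(k)},\,D^{(k)}+V_k),&k\text{ even},\\(D^{(k)}-V_k,\,D^{(k)}),&k\text{ odd}.\end{cases}
\]
As $\ell_k\to0$, we have $V_{k+1}\to V_k$ uniformly, and $D^{(k+1)}\to D^{(k)}+(-1)^kV_k$ by Lemma~\ref{lem-hom}. Hence $D_{k+1}^\pm\to D_k^\pm$ in the norm resolvent sense. We require that $E_j((D_k^\pm)^2)$ change by less than $2^{-k-1}\omega$ at this step. Then $E_j(\Dsl_{\Sigma_k}^2)$ is within $\omega$ of $E_+$ for even $k$, and within $\omega$ of $E_-$ for odd $k$.

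Third, we choose $\mu_k$ before $\ell_k$. Consider finite masses with $\mu=\mu_k$, and let $S:=\Sigma_k^\tau$. After dilation by $\mu_k$, the pair $(\Sigma_k,S)$ satisfies (H1)--(H3) with $\eps=C_k/\mu_k$, where $C_k$ depends only on $\Sigma_k$. By \eqref{lich}, (H4) holds with $K=1$ and $\lambda=C\eps$. If $\ell_k$ is small enough in terms of $\mu_k$, then the pair $(\Sigma,S)$ satisfies the same conditions with $2\eps$.

Proposition~\ref{prop} with $\delta=1/\mu_k$ then bounds the resolvent difference by $C_k'/\mu_k$, with $C_k'$ depending only on $\Sigma_k$. We take imaginary parts and apply the min-max principle, and we use $E_j(\Dsl_S^2)\to E_j(\Dsl_{\Sigma_k}^2)$ as $\tau\to0$. It follows that $\mu_k\ge k$ can be fixed so that
\[
\big|E_j(B_{m,M}^2)-E_j(\Dsl_{\Sigma_k}^2)\big|\le\omega\quad\text{whenever }\mu=\mu_k.
\]
By \eqref{bkmp} this extends to $M=+\infty$. Theorem~\ref{thm2} follows with $E':=E_-+2\omega$ and $E'':=E_+-2\omega$.

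\section{Proof of Theorem~\ref{thm3}}\label{sec-thm3}

We use normal coordinates $(s,t)$ on $\Sigma$ itself, the profile $\chi(t)=e^{-|\fm||t|}$, and a fixed cutoff $\zeta(t)$ equal to $1$ near $t=0$. Let $\rho:=\det(1+tW)$. The operator $\widetilde D_t:=\rho^{1/2}\Dsl_{\Sigma^t}\rho^{-1/2}$ in $\cH_\Sigma$ is unitarily equivalent to $\Dsl_{\Sigma^t}$, and its coefficients are smooth in $t$.

For a smooth spinor $\psi$ put $u:=\sz^{-1/2}\zeta\chi\rho^{-1/2}\psi$. This function belongs to the domain of $B:=B_{m,M}$, also for $M=+\infty$. By \eqref{gauss} and \eqref{parallel}, on the set where $\zeta=1$,
\[
Tu=\big(\partial_t+\tfrac12\partial_t\log\rho+\fm\big)u+\beta\Dsl_{\Sigma^t}u,\qquad\text{hence}\quad Bu=\sz^{-1/2}\chi\rho^{-1/2}\widetilde D_t\psi.
\]
The contribution of the remaining region is exponentially small in $\mu$.

Let $\lambda\in I$ be an eigenvalue of $\Dsl_\Sigma$ of multiplicity $k$. Let $\psi_1,\dots,\psi_k$ be orthonormal eigenspinors of $\widetilde D_\tau$ for its eigenvalues $\lambda_i=\lambda+O(\mu^{-1})$, and let $u_i$ be the corresponding functions. The $\psi_i$ are bounded in $H^1$, and the $u_i$ are orthonormal up to exponentially small errors. The probability measure $\sz^{-1}\chi^2\dd t$ has mean $\tau$ and variance $O(\mu^{-2})$. The Taylor expansion of $\widetilde D_t$ at $t=\tau$ therefore gives
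\[
\|(B-\lambda)u_i\|=O(\mu^{-1}),\qquad\langle u_i,(B-\lambda)u_l\rangle=(\lambda_i-\lambda)\delta_{il}+O(\mu^{-2}).
\]

By Theorem~\ref{thm1}, the spectral projection $\Pi$ of $B$ for a small fixed neighborhood of $\lambda$ has rank $k$ when $\mu$ is large. By the spectral theorem, both $(1-\Pi)u_i$ and $(B-\lambda)(1-\Pi)u_i$ are $O(\mu^{-1})$. So the $\Pi u_i$ form a basis of the range of $\Pi$, with
\[
\langle\Pi u_i,\Pi u_l\rangle=\delta_{il}+O(\mu^{-2}),\qquad\langle\Pi u_i,(B-\lambda)\Pi u_l\rangle=(\lambda_i-\lambda)\delta_{il}+O(\mu^{-2}).
\]
The eigenvalues of $B$ near $\lambda$ are thus $\lambda_i+O(\mu^{-2})$, which proves Theorem~\ref{thm3}.

\end{document}
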